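# Equivalence of the Ashkin-Teller and Potts-glass neural networks at all temperatures and loadings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without replicas, that the Ashkin-Teller network with equal couplings and the anisotropic and isotropic four-state Potts-glass networks have the same free energy in every colour-symmetric state. This holds at all temperatures and loadings and for any finite number of condensed patterns, and it extends to a class of $q$-state networks. With no restriction on the state, the Ashkin-Teller free energy never exceeds the anisotropic Potts one. The two agree at high temperature, at high loading and at low loading.

---

Without disorder, the Ashkin-Teller (AT) model with three equal couplings is the four-state Potts model written with two Ising spins per site.

For spin glasses, different Hamiltonians may still share a free energy. Replica calculations give such coincidences between Potts glasses [1]. For convex covariances, Panchenko's solution of the Potts glass [2] was reduced to a colour-symmetric order parameter by Bates and Sohn, Chen, and Issa [3]. Non-convex models were solved only recently [4,5], and this led to the free energy of the two-state Hopfield model [6].

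For multi-state neural networks, Bollé and Kozłowski [7] argued that the AT network with equal couplings is equivalent to Kanter's anisotropic Potts network [8]. Their argument uses replicas and one condensed pattern. It also assumes that the three families of AT order parameters coincide, which had been checked only under replica symmetry [9]. They found the isotropic network of Vogt and Zippelius [10] to be equivalent only at zero loading, or at zero temperature with replica symmetry. Here we prove the equivalence of all three networks in symmetric states, with any number of condensed patterns and no hypothesis on the replica overlaps. We then compare the unrestricted free energies.

Represent the colours $a\in[q]$ by vectors $e_a\in\mathbb R^{q-1}$ with $e_a\cdot e_b=q\delta_{ab}-1$, so that $\sum_ae_a=0$ and $\sum_ae_ae_a^T=qI$. A permutation $\gamma$ acts orthogonally by $\gamma e_a=e_{\gamma a}$. The neurons are $s_i\in[q]$, $i\le N$, and the pattern entries $\xi_i^\mu$, $\mu\le p$, are independent and uniform. Put

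$$M^\mu(s)=\frac1N\sum_i e_{s_i}e_{\xi_i^\mu}^T .$$

For $q=4$ take $e=(\tau,\tau',\tau\tau')$ with $\tau,\tau'=\pm1$. The three Hamiltonians of [7] are then

$$\mathcal H_{AT}=-\frac N2\sum_\mu\sum_{\nu=1}^3(M^\mu_{\nu\nu})^2,\qquad \mathcal H_K=-\frac N2\sum_\mu(\operatorname{tr}M^\mu)^2,\qquad \mathcal H_{VZ}=-\frac N2\sum_\mu\|M^\mu\|^2,$$

where $\|\cdot\|$ is the Hilbert-Schmidt norm. More generally, let $\mathcal A$ be a $D$-dimensional space of matrices, $P$ the orthogonal projection onto it, and

$$\mathcal H_{\mathcal A}=-\frac N2\sum_{\mu\le p}\|PM^\mu\|^2,\qquad \frac{Dp}{N}\to\alpha\in(0,\infty). \tag{1}$$

We assume that $I\in\mathcal A$ and that $\gamma\mathcal A\gamma^T=\mathcal A$ for all $\gamma$ in a doubly transitive permutation group $\Gamma$. Double transitivity gives, for every matrix $B$,

$$\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma B\gamma^T=\frac{\operatorname{tr}B}{q-1}\,I. \tag{2}$$

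For $q=4$ the scalar, diagonal and full matrix spaces give $\mathcal H_K/3$, $\mathcal H_{AT}$ and $\mathcal H_{VZ}$, with $D=1,3,9$. The AT network with $n$ Ising spins per site and all products equally coupled is also included: there $q=2^n$ and $\Gamma$ is the affine group. The self-interactions kept in (1) only add $-\alpha N/2+o(N)$ to the energy.

The subscript $K$ will denote the scalar network with $Dp$ patterns, at the same inverse temperature $\beta$. For AT this is the matching of [7]: three times as many patterns, and $\beta'=\beta/3$.

A *state* with $k\ge0$ condensed patterns is a probability $\pi$ on $[q]\times[q]^k$ with uniform second marginal. It is *symmetric* if it is invariant under applying the same permutation to all $k+1$ colours. In that case the overlaps are $M^\mu=m_\mu I$ for $\mu\le k$. For $k=1$ the symmetric states are the retrieval states $\pi_m(a,c)=q^{-2}(1+m\,e_a\cdot e_c)$, and for $k\ge2$ they include mixtures.

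Let $L(s)$ be the empirical distribution of $(s_i,\xi_i^1,\dots,\xi_i^k)$. Let $Z(\pi,\delta)$ be the sum of $e^{-\beta\mathcal H}$ over the configurations with

$$\|L(s)-\pi\|_1\le\delta,\qquad \max_{\mu>k}\|PM^\mu(s)\|\le\delta .$$

Let $Z$ be the unrestricted sum and $F=N^{-1}\mathbb E\log Z$, so that the free energy density is $-F/\beta$. "With high probability" (w.h.p.) means with probability tending to one.

**Theorem 1.** *Let $\alpha,\beta>0$ and let $\pi$ be a symmetric state with any number $k$ of condensed patterns. For every $\epsilon>0$ and all small enough $\delta$, w.h.p.*

$$|\log Z_{\mathcal A}(\pi,\delta)-\log Z_K(\pi,\delta)|\le\epsilon N .$$

**Theorem 2.** *(a) For all $\alpha,\beta$ and $\mathcal A$, $\liminf_N(F_{\mathcal A}-F_K)\ge0$.*

*(b) Let $q=4$. If the vectors $e_{\xi_i^\mu}$ are replaced by standard Gaussian vectors, then $F_{AT}-F_K\to0$ for all $\alpha,\beta$.*

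*(c) Let $q=4$ and $\beta_c=\frac34\log3$. For the original patterns, $F_{AT}-F_K\to0$ in each of the following cases:*

- *(i) $\beta\le\beta_c$, for any $\alpha$;*
- *(ii) $\alpha>15/2$, for any $\beta$;*
- *(iii) $\beta>\beta_c$ and $\alpha\le\alpha_1(\beta)$, for some $\alpha_1(\beta)>0$.*

The main step compares the networks with Gaussian patterns. One inequality comes from concavity of the free energy in the covariance. The other comes from showing that the overlap matrix of two replicas is a multiple of the identity.

To set this up, let $x=(x_i^\mu)$ be either the vectors $e_{\xi_i^\mu}$ or independent standard Gaussian vectors. Let $z=(z^\mu)\in\mathcal A^p$ have the standard Gaussian law $g$. For a weight $W\ge0$, not identically zero, define

$$Y(W)=\sum_sW(s)\int_{|z|^2\le TN}e^{X(s,z)}g(dz),\qquad X(s,z)=\sqrt{\frac\beta N}\sum_{i,\mu}e_{s_i}\cdot z^\mu x_i^\mu . \tag{3}$$

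Without the cutoff the integral equals $e^{-\beta\mathcal H(s)}$, and given $s$ the $z^\mu$ are independent Gaussians with means $\sqrt{\beta N}PM^\mu$. Write $G(W)=N^{-1}\mathbb E\log Y(W)$ for Gaussian patterns. Brackets $\langle\cdot\rangle$ denote Gibbs averages, and the constants $C,c$ depend on $q,\alpha,\beta$ unless more is indicated. We use three standard facts [11].

- (F1) Outside an event of probability $e^{-N}$, the $N\times p(q-1)$ pattern matrix has $\|x\|_{op}\le C\sqrt N$; also $\mathbb E\|x\|_{op}^2\le CN$. Off that event $\sum_\mu\|M^\mu(s)\|^2\le C$ for all $s$, so for a large fixed $T$ the cutoff changes (3) by a factor $1-o(1)$.
- (F2) The function $\log Y$ is convex and $C\sqrt N$-Lipschitz in $x$. It therefore deviates from its mean by $\epsilon N$ with probability at most $Ce^{-c\epsilon^2N}$. This remains true with any further deterministic weight on $z$.
- (F3) Changing $d$ neurons changes $X$ by at most $C\|x\|_{op}\sqrt d$.

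The concavity we need is due, for finite index sets, to Chen, Ho and Issa [4, Sec. 5.2]. We include a proof because our symmetry group is continuous.

**Lemma 1.** *Let a compact group act continuously and transitively on a compact metric space, preserving a probability measure. Among continuous centred Gaussian processes $X$ with invariant covariance, $\mathbb E\log\int e^X$ is a concave function of the covariance.*

*Proof.* For a centred Gaussian vector in $\mathbb R^n$ and positive weights $w_j$ of sum one, put

$$\Psi=\inf_\lambda\Big\{\mathbb E\log\sum_jw_je^{X_j+\lambda_j}-\sum_jw_j\lambda_j\Big\}.$$

We first show that $\Psi$ is concave in the covariance. We may take $X_n=\lambda_n=0$ and, by continuity, $X_j=v_j\cdot x$, where $x$ is standard Gaussian and $v_1,\dots,v_{n-1}$ is a basis of $\mathbb R^{n-1}$. Let $\psi(S,\lambda)$ be the expression in braces when $x$ has covariance $S$, and let $p_j(x)$ be the Gibbs weights.

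Given a matrix $A$ and a vector $b$ with $b_n=0$, set $\ell_{jl}(x)=(v_j-v_l)\cdot Ax+b_j-b_l$. Replace $x$ by $(I+\theta A)x$ and $\lambda$ by $\lambda+\theta b$. The second derivative at $\theta=0$ is a mean Gibbs variance, $\sum_{j<l}\mathbb E[p_jp_l\ell_{jl}^2]$. The covariance is $I+\theta(A+A^T)+\theta^2AA^T$, and its last term contributes $\sum_{j<l}\mathbb E[p_jp_l]\,|\nabla\ell_{jl}|^2$. So the Hessian of $\psi$ in the direction $(A+A^T,b)$ is

$$\sum_{j<l}\mathbb E\big[p_jp_l\big(\ell_{jl}^2-|\nabla\ell_{jl}|^2\big)\big]. \tag{4}$$

The density proportional to $p_jp_le^{-|x|^2/2}$ has a potential with Hessian strictly larger than $I$. Suppose that

$$\mathbb E[p_jp_l\ell_{jl}]=0\quad\text{for all }j<l. \tag{5}$$

Then, by the Brascamp-Lieb variance inequality [12], (4) is nonpositive, and it is negative unless $A=0$.

For fixed $A+A^T$, (5) is a system of $\binom n2$ linear equations. The unknowns are $b$ and the antisymmetric part of $A$, and their number is also $\binom n2$. If $A+A^T=0$, then (4) is nonnegative by convexity in $\lambda$, so (5) forces $A=0$ and then $b=0$. The system is therefore always solvable.

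The infimum over $\lambda$ is attained at a nondegenerate minimum. Hence the second derivative of $\Psi$ in the direction $A+A^T$ is the minimum of (4) over $b$, which is nonpositive.

On the compact space define $\Psi$ in the same way, with bounded measurable $\lambda$. The measure $\mathbb E\langle\cdot\rangle$ is the invariant one, so Jensen's inequality shows that $\lambda=0$ is optimal. Now replace $X$ by a process $X'$ that takes, on each cell of a fine partition, the value of $X$ at one point of the cell. This changes $\Psi$ by at most $\mathbb E\sup|X-X'|$. By Jensen's inequality, $\lambda$ may then be taken constant on cells. Thus $\Psi$ is a limit of concave functions. ∎

Next, let $n(a,c)$ be a $\Gamma$-invariant array of nonnegative integers on $[q]\times[q]^k$, with total $N'\le N$ and $N'/N\to1$. Give the label $c$ to $\sum_an(a,c)$ sites, and set $e_{s_i}=0$ at the $N-N'$ unlabelled sites. Let $\Sigma$ be the set of configurations in which exactly $n(a,c)$ sites of label $c$ have colour $a$.

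**Lemma 2.** $G_{\mathcal A}(1_\Sigma)-G_K(1_\Sigma)\to0$.

*Proof.* Identify $\mathcal A^p$ isometrically with $\mathbb R^{Dp}$, so that both networks have the same variable $z$. For two replicas put

$$Q=\frac1N\sum_ie_{s_i}e_{s'_i}^T,\qquad R=\frac1N\sum_\mu z^\mu z'^{\mu T}.$$

The covariances of $X$ in the two networks are

$$\mathcal C_{\mathcal A}=\beta N\operatorname{tr}(QR^T),\qquad \mathcal C_K=\beta N\,\frac{\operatorname{tr}Q\operatorname{tr}R}{q-1}. \tag{6}$$

Let $\mathcal O_t$ be the set of $z$ with $D\times D$ Gram matrix $N^{-1}\sum_\mu z^\mu\otimes z^\mu=t$. Let $Y_t$ be the partition function on $\Sigma\times\mathcal O_t$, with the uniform probability on $\mathcal O_t$, and put $\phi(t)=N^{-1}\mathbb E\log Y_t$. Label-preserving permutations of the sites, together with $O(p)$, act transitively on $\Sigma\times\mathcal O_t$ and preserve $Q$ and $R$. So Lemma 1 applies to every covariance that depends only on $Q$ and $R$.

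For $\gamma\in\Gamma$, apply $\gamma$ to the colours and move the sites of label $c$ to those of label $\gamma c$. This is a bijection of $\Sigma$ that turns $Q$ into $\gamma Q\gamma^T$. The covariances $\beta N\operatorname{tr}(\gamma Q\gamma^TR^T)$ therefore all give the same free energy, and by (2) their average is $\mathcal C_K$. Lemma 1 gives

$$\phi_{\mathcal A}(t)\le\phi_K(t)\quad\text{for all }t. \tag{7}$$

We now prove the converse, up to $o(1)$, for $t=\tau I$ with any sequence $\tau=\tau_N\le T/D$. Let $\hat Q_{ab}$ be the fraction of labelled sites with $s_i=a$ and $s_i'=b$. Following [2], take independent Gaussian processes $h_\theta$ with covariances

$$C^\theta=\prod_{j\le m}\big(\lambda_j\cdot\hat Q^{\circ r}\lambda_j\big)^{n_j}.$$

Here $\circ r$ is the entrywise power, and $\theta$ runs over all positive integers $r,m,n_j$ and rational $\lambda_j\in[-1,1]^q$. We have $|C^\theta|\le1$. Choose weights $w_\theta>0$, constant on $\Gamma$-orbits, with $\sum w_\theta^2\le1$. Add $\kappa\sum w_\theta h_\theta$ to $X$, with $\kappa=N^{3/8}$. This changes $\phi$ by $o(1)$ and keeps the invariance required by Lemma 1.

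Work in the network $\mathcal A$, fix $\theta$, and let $\varphi(y)$ be $\mathbb E\log Y_t$ with $w_\theta$ replaced by $y$. Integration by parts gives $\varphi'(y)\le2\kappa^2y$. By Lemma 1, $\varphi$ is concave in $y^2$, so

$$\kappa^2\,\mathbb E\big\langle(h_\theta-\langle h_\theta\rangle)^2\big\rangle=\varphi''(y)\le\varphi'(y)/y\le2\kappa^2\qquad\text{for every }y>0.$$

Also $\log Y_t$ is convex in $y$ and has variance at most $CN$. Bounding its derivative at $w_\theta$ by difference quotients of step $\eta=N^{-1/8}$ gives

$$\kappa\,\mathbb E\big|\langle h_\theta\rangle-\mathbb E\langle h_\theta\rangle\big|\le C\big(\kappa^2\eta+\sqrt N/\eta\big).$$

Hence $\mathbb E\langle|h_\theta-\mathbb E\langle h_\theta\rangle|\rangle\le CN^{1/4}=o(\kappa)$. The point is that no average over the weights was needed, so the perturbed model is still $\Gamma$-symmetric.

Integrate $\mathbb E\langle f\,h_\theta(s^1)\rangle$ by parts, with $f$ a bounded continuous function of the overlaps of $n$ replicas. It follows that every subsequential limit of the array $(\hat Q_{ll'})$ satisfies the Ghirlanda-Guerra identities

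$$\mathbb E\,fC^\theta_{1,n+1}=\frac1n\,\mathbb Ef\;\mathbb EC^\theta_{12}+\frac1n\sum_{l=2}^n\mathbb E\,fC^\theta_{1l}.$$

Panchenko's synchronization theorem [2, Theorem 3] states that, for configurations with fixed colour proportions, these identities imply $\hat Q_{12}=\Phi(\operatorname{tr}\hat Q_{12})$ almost surely, with $\Phi$ deterministic.

Combine the above bijection of $\Sigma$ with $z^\mu\mapsto\gamma z^\mu\gamma^T$. This preserves $\mathcal O_{\tau I}$ and the perturbed covariance. So the law of $\hat Q_{12}$ is invariant under conjugation by $\Gamma$, while its trace is unchanged. As in [3], it follows that $\Phi(\operatorname{tr}\hat Q_{12})$ commutes with $\Gamma$ almost surely. By (2), the traceless part $Q^\circ$ of $Q$ satisfies $\mathbb E\langle\|Q^\circ_{12}\|\rangle\to0$.

By (6), $\mathcal C_{\mathcal A}-\mathcal C_K=\beta N\operatorname{tr}(Q^\circ R^T)$. Moreover $Q^\circ_{11}=0$ and $\|R\|\le T$. Along the segment from $\mathcal C_{\mathcal A}$ to $\mathcal C_K$ the concave free energy lies below its initial tangent, so

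$$\phi_K(\tau I)-\phi_{\mathcal A}(\tau I)\le\frac{\beta T}2\,\mathbb E\langle\|Q^\circ_{12}\|\rangle+o(1)=o(1). \tag{8}$$

It remains to integrate over $t$, whose law $\omega$ on $\{\operatorname{tr}t\le T\}$ is the same for both networks. The function $N^{-1}\log Y_t$ is Lipschitz in $t^{1/2}$ with constant $C\|x\|_{op}/\sqrt N$, and it concentrates for each $t$. Hence $\mathbb E\sup_t|N^{-1}\log Y_t-\phi(t)|\to0$, and

$$G(1_\Sigma)=N^{-1}\log\int e^{N\phi(t)}\omega(dt)+o(1).$$

By (7), $G_{\mathcal A}\le G_K+o(1)$.

In the network $K$, the law of $z$ under $\mathbb E\langle\cdot\rangle$ is invariant under all of $O(Dp)$. So for any $\epsilon>0$, the matrix $t^{1/2}$ is w.h.p. within $\epsilon$ of a multiple of $I$. The integral for $G_K$ may be restricted to such $t$, and there (8) gives $\phi_K\le\phi_{\mathcal A}+C\epsilon+o(1)$. ∎

To return to discrete patterns we use the cutoff comparison of [6], adapted to restricted sums. Let $Z(W,\delta)$ be the sum of $We^{-\beta\mathcal H}$ over the configurations with $\max_\mu\|PM^\mu\|\le\delta$.

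**Lemma 3.** *Fix $0<\delta\le1$. Uniformly in the deterministic weight $W$, we have $N^{-1}\log Z(W,\delta)\le G(W)+C\delta$ outside an event of exponentially small probability, and $N^{-1}\log Z(W,\delta)\ge G(W)-C\delta$ w.h.p.*

*Proof.* Let $Y^\eta$ be (3) with the extra restriction $\max_\mu\|z^\mu\|\le\eta\sqrt N$, where $0<\eta\le C$ is fixed. For Gaussian patterns, $O(p)$ invariance shows that the restriction holds w.h.p. under $\mathbb E\langle\cdot\rangle$. By (F2), $\mathbb E\log Y^\eta=NG(W)+o(N)$.

Interpolate by $x=\sqrt\theta\,e_\xi+\sqrt{1-\theta}\,x'$ with $x'$ Gaussian. The third derivatives of $\log Y^\eta$ in $x_i^\mu$ are at most $CN^{-3/2}\langle\|z^\mu\|^3\rangle$. Moving $x_i^\mu$ by $y$ changes Gibbs averages of positive functions by at most a factor $e^{C|y|}$. Expand the gradient in $x_i^\mu$ around $x_i^\mu=0$. The terms of order zero and one cancel because means and covariances agree, so

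$$\Big|\frac d{d\theta}\mathbb E\log Y^\eta\Big|\le\frac{C}{\sqrt{\theta(1-\theta)}}\,N^{-3/2}\sum_{i,\mu}\mathbb E\langle\|z^\mu\|^3\rangle\le\frac{C\eta N}{\sqrt{\theta(1-\theta)}}.$$

For discrete patterns, therefore, $|N^{-1}\log Y^\eta-G(W)|\le C\eta$ up to exponentially small probability.

For the upper bound take $\eta=2\sqrt\beta\,\delta$. The conditional law of $z$ given $s$ and (F1) give $Z(W,\delta)\le2Y^\eta$.

For the lower bound take $\eta=c\delta^2$. The term of $X$ containing pattern $\mu$ is at most $C\eta N$ in absolute value. When that term is removed, the Gibbs measure is independent of $\xi^\mu$. Hoeffding's inequality then gives

$$\mathbb E\langle1\{\|M^\mu\|>\delta\}\rangle\le Ce^{C\eta N-c'\delta^2N}.$$

For small $c$ the sum over $\mu$ tends to zero. So w.h.p. $Z(W,\delta)\ge Y^\eta/2$. ∎

Adding one pattern multiplies $Z(W,\delta)$ by a factor that lies w.h.p. between $1/2$ and $e^{\beta\delta^2N/2}$. Since $\delta$ is arbitrary, a bounded change of $p$ changes $G(W)$ by $o(1)$. We ignore such changes from now on.

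*Proof of Theorem 1.* Condition on the first $k$ patterns and put

$$W_k=\exp\Big(\frac{\beta N}2\sum_{\mu\le k}\|PM^\mu\|^2\Big),\qquad W_{\pi,\delta}=W_k\,1\{\|L-\pi\|_1\le\delta\}.$$

By Lemma 3, w.h.p. $N^{-1}\log Z(\pi,\delta)=G(W_{\pi,\delta})+O(\delta)$.

The array $n=\lfloor N\pi\rfloor$ is $\Gamma$-invariant. W.h.p. its labels can be made to agree with $(\xi_i^1,\dots,\xi_i^k)$ at all but $o(N)$ sites. Every configuration in the support of $W_{\pi,\delta}$ is then within $C\delta N$ changes of $\Sigma$, and every element of $\Sigma$ is within $o(N)$ changes of that support. Use (F3), the volume of Hamming balls, and $P(m_\mu I)=m_\mu I$. For both networks, w.h.p.,

$$G(W_{\pi,\delta})=\frac\beta2(q-1)\sum_{\mu\le k}m_\mu^2+G(1_\Sigma)+O_k(\sqrt\delta). \tag{9}$$

Lemma 2 completes the proof. ∎

Two of the networks also have a gauge symmetry. Apply an independent uniform permutation at each site, both to the neuron and to all pattern vectors. This preserves the law of the patterns. It preserves every $PM^\mu$ if the permutations are drawn from $S_q$ for $K$, or from the Klein group $\mathbb Z_2^2$ for AT. Hence, w.h.p. under $\mathbb E\langle\cdot\rangle$, $L$ is within $o(1)$ of its average over that group. This remains true under restrictions on the $PM^\mu$.

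For $k=1$ it is therefore enough to prescribe $M^1_{11}=M^1_{22}=M^1_{33}=m$ in AT and $\operatorname{tr}M^1=3m$ in $K$, since either condition forces $L\approx\pi_m$. These are the simple states of [7], and Theorem 1 proves their equivalence for every $m$.

*Proof of Theorem 2(a) and (b).* Put $G^k=\mathbb EG(W_k)$. As in [6], for large $k$,

$$G^k-o(1)\le F\le G^k+Ck^{-1/2}+o(1). \tag{10}$$

The lower bound, which holds for every $k\ge0$, is Lemma 3 with $\delta\to0$. For the upper bound, (F1) shows that at most $k$ patterns can have $\|M^\mu\|>Ck^{-1/2}$. Apply Lemma 3 to each of the polynomially many choices of these patterns. Changing their entries at one site changes $G(W_k)$ by $O(k/N)$, so $G(W_k)$ is exponentially concentrated around $G^k$. A union bound and uniform integrability give (10).

Let $\Pi$ be a finite $\delta/2$-net of the symmetric states. By the gauge symmetry of $K$, (F2), (9) and Lemma 2, w.h.p.

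$$G_K(W_k)\le\max_{\pi\in\Pi}G_K(W_{\pi,\delta})+o(1)\le G_{\mathcal A}(W_k)+O_k(\sqrt\delta).$$

Letting $\delta\to0$ and then $k\to\infty$ in (10) proves (a).

For $k=0$, both gauge groups force $L$ to be nearly uniform. So (9) and Lemma 2 give $G^0_{AT}-G^0_K\to0$, which is (b) by (F1). ∎

For part (c) we need the Curie-Weiss-Potts model. Put

$$\Lambda(y)=\log\frac14\sum_ae^{y\cdot e_a},\qquad v(y)=\Lambda(y)-\frac{|y|^2}{2\beta}.$$

Ellis and Wang [13] showed that for $\beta\le\beta_c$ the origin maximizes $v$, so that

$$\Lambda(y)\le\frac{|y|^2}{2\beta_c}. \tag{11}$$

For $\beta>\beta_c$ they showed that the maximum $v_*$ is attained exactly at four points $m_*e_a$, with $m_*>0$, and that the Hessian there is negative definite.

By (a), we only have to prove $F_{AT}\le F_K+o(1)$. In cases (i) and (ii) it suffices, by (10) and (b), to show $G^k_{AT}\le G^0_{AT}+o(1)$ for each $k$.

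*Proof of (c)(i).* For $\beta<\beta_c$, (11) and Gaussian linearization give $\mathbb EW_k(s)\le(1-\beta/\beta_c)^{-3k/2}$ for every $s$. Jensen's inequality gives the claim. The case $\beta=\beta_c$ follows because $F$ is Lipschitz in $\beta$, uniformly in $N$. ∎

*Proof of (c)(ii).* We use the second-moment comparison of a planted and a null model, familiar from spiked matrix models [14]. For $\nu=1,2,3$, the sum $\sum_{\mu\le k}(M^\mu_{\nu\nu})^2$ is the maximum of $(\sum_\mu u_\nu^\mu M^\mu_{\nu\nu})^2$ over unit vectors $u_\nu\in\mathbb R^k$. Taking a finite net, it is enough to fix the $u_\nu$ and treat one condensed pattern, with independent entries $x_i\in\mathbb R^3$ given by

$$x_{i\nu}=\sum_{\mu\le k}u_\nu^\mu(e_{\xi_i^\mu})_\nu .$$

By (11), $\mathbb Ee^{y\cdot x_i}\le e^{|y|^2/2\beta_c}$. Replace $x_i$ by $\sqrt{1-\epsilon}\,x_i$ plus an independent Gaussian vector of covariance $\epsilon I$, at a cost $O_k(\sqrt\epsilon)$ in $N^{-1}\log Z$.

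The AT Hamiltonian is unchanged if the $p$ patterns are rotated separately for each $\nu$. Apply three independent Haar rotations, and let $\mathbb P_1$ be the resulting law of the patterns. It has a density $\mathcal L$ with respect to the Gaussian law $\mathbb P_0$. Let $\rho_1,\rho_2,\rho_3$ be independent inner products of two uniform unit vectors in $\mathbb R^p$, and put $r_\nu=(1-\epsilon)\rho_\nu$. The semigroup property of the Mehler kernel $\mathcal K_r$ gives

$$\mathbb E_0\mathcal L^2=\mathbb E_\rho\,\Xi^N,\qquad \Xi=\mathbb E_{x,x'}\prod_\nu\mathcal K_{r_\nu}(x_\nu,x'_\nu),$$

where $x,x'$ are independent copies of the original $x_1$, and

$$\mathcal K_r(a,b)=\frac1{\sqrt{1-r^2}}\exp\frac{2rab-r^2(a^2+b^2)}{2(1-r^2)}\le\frac1{\sqrt{1-r^2}}\exp\frac{rab}{1+|r|}.$$

Apply the subgaussian bound to $x'$, linearize the resulting square with a Gaussian variable, and apply the bound to $x$. Since $\beta_c^{-2}<3/2$,

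$$\Xi\le\prod_\nu(1-r_\nu^2)^{-1/2}\Big(1-\frac{3r_\nu^2}{2(1+|r_\nu|)^2}\Big)^{-1/2}\le\prod_\nu(1-\rho_\nu^2)^{-5/4}.$$

The last step uses $1-\frac{3r^2}{2(1+|r|)^2}\ge(1+\frac32r^2)^{-1}\ge(1-r^2)^{3/2}$.

The density of $\rho_\nu$ is at most $C\sqrt p\,(1-\rho^2)^{(p-3)/2}$. If $\alpha>15/2$, then $p-3\ge5N/2$ for large $N$, so $\mathbb E_0\mathcal L^2\le Cp^{3/2}$. By (F1) and (F2), the event $N^{-1}\log Z>G^0_{AT}+\epsilon$ is exponentially unlikely under $\mathbb P_0$. By the Cauchy-Schwarz inequality it is so under $\mathbb P_1$ as well. Let $\epsilon\to0$. ∎

*Proof of (c)(iii).* We show that a simple state dominates, using the local convexity method of Bovier and Gayrard [15]. Take $\alpha\le1$; constants here are uniform in $\alpha$, except for exponential rates. Put $h=\sqrt{\beta/N}\,z\in(\mathbb R^3)^p$ and $y_i(h)=\sum_\mu h^\mu\circ e_{\xi_i^\mu}$, with componentwise products. Then

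$$Z=4^N\Big(\frac N{2\pi\beta}\Big)^{3p/2}\int e^{NU(h)}dh,\qquad U(h)=\frac1N\sum_i\Lambda(y_i(h))-\frac{|h|^2}{2\beta}.$$

By (F1) we may restrict to $|h|\le C$. The volume of this ball, multiplied by $(N/2\pi\beta)^{3p/2}$, is at most $e^{CN\alpha\log(e/\alpha)}$. Let $y(h)$ be a copy of $y_1(h)$. A net of mesh $\sqrt\alpha$, subgaussian concentration and (F1) give, w.h.p.,

$$\sup_{|h|\le C}|U(h)-\mathbb Ev(y(h))|\le C\sqrt{\alpha\log(e/\alpha)}.$$

Keeping only one pattern shows $Z\ge4^Ne^{N(v_*-o(1))}$. So for any $\epsilon>0$ and small $\alpha$, the integral is dominated by those $h$ with $\mathbb Ev(y(h))\ge v_*-\epsilon$.

The moments of $y(h)$ are bounded uniformly in $p$. As $\epsilon\to0$, such $h$ therefore satisfy

$$|h|^2=\mathbb E|y|^2\to3m_*^2,\qquad \sum_\mu h^\mu_1h^\mu_2h^\mu_3=\mathbb E\prod_\nu y_\nu\to m_*^3 .$$

By the arithmetic-geometric mean inequality, the second sum is at most $3^{-3/2}|h|^2\max_\mu|h^\mu|$. Near equality forces one $h^\mu$ to carry almost all the norm and to be close to some $m_*e_a$.

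For any $r>0$ and small $\alpha$, the integral is thus dominated by $4p$ balls of radius $r$. Their contributions have the same law and concentrate by (F2). Hence w.h.p. $\log Z\le\log Z_B+o(N)$, where $Z_B$ is the contribution of the ball $B$ centred at $h^1=m_*(1,1,1)$, $h^\mu=0$ for $\mu>1$.

Choose $r_0,c>0$ such that $\nabla^2\Lambda\le(\beta^{-1}-3c)I$ within $r_0$ of the points $m_*e_a$. Everywhere $\nabla^2\Lambda\le3I$. For $h\in B$, at most $\zeta N$ sites have $|y_i(h)-m_*e_{\xi_i^1}|>r_0$, where $\zeta=Cr^2/r_0^2$. The standard net bounds [11] give, up to exponentially small probability,

$$\frac1N\sum_i|y_i(u)|^2\le1+C\sqrt\alpha,\qquad \frac1N\sum_{i\in J}|y_i(u)|^2\le C\big(\alpha+\zeta\log(e/\zeta)\big)$$

for all unit vectors $u$ and all sets $J$ of at most $\zeta N$ sites. Taking $r$ and then $\alpha$ small, we get $\nabla^2U\le-cI$ on $B$.

By strong log-concavity, each $h^\mu$ is exponentially concentrated around $\langle h^\mu\rangle_B$, and

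$$0\le N^{-1}\log\langle e^{Nb\cdot h^\mu}\rangle_B-b\cdot\langle h^\mu\rangle_B\le|b|^2/2c .$$

The logarithm is a difference of two free energies to which (F2) applies. Taking small $b$ along the axes shows that $\langle h^\mu\rangle_B$ is exponentially concentrated around its mean. For $\mu>1$ this mean vanishes, by the Klein symmetry acting on pattern $\mu$. For $\mu=1$ it has the form $\beta m_N(1,1,1)$, by symmetry under permutations of the three components.

Given $s$, the vector $h^\mu-\beta\operatorname{diag}M^\mu$ is centred Gaussian with covariance $(\beta/N)I$. A fixed deviation for some $\mu$ thus carries an exponentially small fraction of $Z$, which is negligible against $Z_B$. So $Z_B$ is dominated by configurations with $\operatorname{diag}M^1\approx m_N(1,1,1)$ and all other diagonal overlaps small. Pass to a subsequence with $m_N\to m$. By the gauge argument, w.h.p. $Z_B\le4Z_{AT}(\pi_m,\delta)$ for every $\delta>0$. Theorem 1 now gives $F_{AT}\le F_K+o(1)$. ∎

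To summarize, the free energy of a symmetric state is the same for all the networks (1) with given $q$, $\alpha$ and $\beta$. Letting $\beta\to\infty$ gives the same statement for ground-state energies. The equality of the three AT replica overlaps, which was assumed in [7], is derived in Lemma 2, whatever the replica symmetry breaking.

One point remains open. For $\beta>\beta_c$ and $\alpha_1(\beta)<\alpha\le15/2$ we have not excluded that a non-symmetric state dominates the unrestricted AT network with discrete patterns. In that window we have Theorem 1, but only the inequality of Theorem 2(a) for the unrestricted free energies.

Finally, the limitation stated in [7] for the isotropic Potts network does not apply to symmetric states. With $p_K=3p_{AT}=9p_{VZ}$, all three four-state networks are equivalent in these states at every positive loading and temperature. For the unrestricted isotropic network we claim only Theorem 2(a), since its spin-glass counterpart breaks colour symmetry at large $q$ [16].

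---

[1] *A curious relationship between Potts glass models*, arXiv:1412.8051; *Reentrance and temperature chaos in the infinite-range Potts gauge glass*, arXiv:2612.45672, Appendix F.

[2] D. Panchenko, Ann. Probab. **46**, 829 (2018); arXiv:1512.00370.

[3] E. Bates and Y. Sohn, arXiv:2310.06745; H.-B. Chen, arXiv:2311.10446 and arXiv:2311.11699; V. Issa, *Existence and uniqueness of permutation-invariant optimizers for Parisi formula* (2024).

[4] H.-B. Chen, F.-H. Ho and V. Issa, arXiv:2610.18744.

[5] H.-B. Chen, V. Issa and J.-C. Mourrat, arXiv:2606.16636; J. Boursier and J.-C. Mourrat, arXiv:2610.18350. The use of transitive symmetry with the Brascamp-Lieb inequality in [4-6] goes back to Aronow and Lopatto (2026).

[6] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, arXiv:2611.03306; see also A. Barra and F. Durante, arXiv:2610.41938.

[7] D. Bollé and P. Kozłowski, arXiv:cond-mat/0103585.

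[8] I. Kanter, Phys. Rev. A **37**, 2739 (1988).

[9] D. Bollé and P. Kozłowski, arXiv:cond-mat/9906274.

[10] H. Vogt and A. Zippelius, J. Phys. A **25**, 2209 (1992).

[11] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001); R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[13] R. S. Ellis and K. Wang, Stochastic Process. Appl. **35**, 59 (1990).

[14] A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra, Ann. Statist. **46**, 2416 (2018).

[15] A. Bovier and V. Gayrard, Probab. Theory Relat. Fields **107**, 61 (1997).

[16] J.-C. Mourrat, *Color symmetry breaking in the Potts spin glass* (2024).
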